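\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
{\theorembodyfont{\rm}
\newtheorem{rem}[theo]{Remark}
}

\title{\Large Density of integral points on conic bundles\\
and log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of places of $K$
containing the infinite ones, and write $\cO_S$ for the $S$-integers.
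Consider a projective surface $X$ over $K$ with a boundary divisor $D$,
and a model $(\cX,\cD)$ over $\cO_S$. One may ask whether the integral
points of this model are Zariski dense. One may also ask only whether
they are \emph{potentially} dense, that is, dense after finite
enlargements of $K$ and $S$.

The main theorem of Hassett and Tschinkel (\cite{HT}, Theorem 6.11)
concerns the first question. It gives density on a conic bundle with a
bisection removed, provided that the bundle has a suitable multisection
with one point at infinity. Its principal application
(\cite{HT}, Theorem 7.2) concerns the second: potential density holds
for the complement of a smooth anticanonical curve in a Del Pezzo
surface. We give short proofs of both results, as
Theorems~\ref{theo:conic} and \ref{theo:dp} below. The two proofs are
independent of each other, and use no result of \cite{HT}.

For the conic bundle theorem one has to find infinitely many fibers
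whose points at infinity are defined over a completion $K_v$ but not
over $K$. In \cite{HT} this is done by counting. Lower bounds for the
number of fibers which split over $K_v$, obtained case by case, are
compared with a quantitative form of Hilbert's irreducibility theorem.
Points on the chosen fibers then come from integral models of group
actions and from the rank formula of Ono and Shyr. Here nothing is
counted. We write the fibers down: their parameters are
$$\tau=b+am^2,$$
where $a$ and $b$ are fixed and $m$ is any $v$-adically large element of
a fixed ideal. This one formula serves for finite and infinite $v$,
whether or not the bisection ramifies at infinity. A congruence takes
the place of the group schemes, and the deepest input is Dirichlet's
unit theorem.

For potential density one can enlarge $S$ until $\cO_S^*$ is infinite,
and then there is no need to select fibers. This gives the shortest
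earlier argument we know, written out for cubic surfaces by Coccia
(\cite{Coccia1}, \S 3.1). Like the arguments of \cite{Beukers1},
\cite{Beukers2} and \cite{HT}, it rests on the theorem that a suitable
affine conic with one integral point has infinitely many
(see \cite{Corvaja}, Corollary 5.3.3), and hence on units in quadratic
extensions. Our proof removes this arithmetic altogether. For a smooth
plane cubic $F=0$ in normal form, a two-line recursion produces
infinitely many \emph{polynomial} solutions of $F=1$. Every other pair
in the theorem is dominated by the complement of a plane cubic.

Section~\ref{sect:gen} fixes notation and records the congruence
principle. The conic bundle theorem is proved in
Section~\ref{sect:conic}. Section~\ref{sect:dp} treats Del Pezzo
surfaces and ends with an explanation of the recursion.

\

{\bf Acknowledgements.}
The plan of Section~\ref{sect:conic}, to solve a Pell equation on the
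fibers through the integral points of a multisection, belongs to Beukers
\cite{Beukers1}, \cite{Beukers2} and to Hassett and Tschinkel.
Propositions~\ref{prop:cong} and \ref{prop:pell} are classical in
substance, and the argument on prime divisors of a polynomial is
Schur's. In Section~\ref{sect:dp}, the use of the surface $F=1$ goes
back to Beukers. The conic bundle on it, with a section defined over the
field of cube roots of unity, appears in Coccia's work \cite{Coccia2}.
Exchanging the roots of a quadratic is Markov's device, and Lehmer
\cite{Lehmer} found a sequence of polynomial solutions for the Fermat
cubic. What we add is the direct choice of fibers in
Proposition~\ref{prop:values} and the recursion for an arbitrary smooth
cubic in Proposition~\ref{prop:cubic}.

\section{Generalities}
\label{sect:gen}

\subsection{Integral points}

Let $\cX$ be flat and projective over $\cO_S$ and let $\cD\subset\cX$ be
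a closed subscheme, not necessarily flat. Roman letters denote generic
fibers. A point of $X(K)$ is \emph{integral at} a prime $\fp\notin S$ if
its reduction modulo $\fp$ lies outside $\cD$. It is \emph{integral} if
this holds for every $\fp\notin S$. We need two standard facts.

\begin{enumerate}
\item[a)] A morphism between the generic fibers of two $\cO_S$-schemes
of finite type extends over $\cO_S[1/M]$ for some integer $M\ge 1$.
\item[b)] The reduction map $X(K_\fp)\ra\cX(\cO_S/\fp)$ is locally
constant for the $\fp$-adic topology.
\end{enumerate}

The first is seen by clearing denominators, the second by using
homogeneous coordinates. By a), potential density depends only on the
variety $X\setminus D$ over $\overline K$, and it passes from the source
to the target of a dominant morphism of such varieties.

\subsection{Congruences}

\begin{prop}\label{prop:cong}
Let $\cV\subset\bA^r_{\cO_S}$ be a closed subscheme and
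$g:V\ra X\setminus D$ a morphism over $K$. Suppose that $g(P)$ is
integral for some $P\in\cV(\cO_S)$. Then there is an integer $N\ge1$
such that $g(Q)$ is integral for all $Q\in\cV(\cO_S)$ with
$Q\equiv P\pmod N$.
\end{prop}

{\em Proof.}
By a), there is an $M$ such that all points of $g(\cV(\cO_S))$ are
integral at the primes not dividing $M$. Let $\fp\notin S$ be one of the
finitely many remaining primes. By b) and the continuity of $g$, the
points $g(Q)$ and $g(P)$ have the same reduction when $Q$ is
$\fp$-adically close to $P$. So we may take for $N$ a high power of $M$.
\hfill $\square$

\section{Integral points on conic bundles}
\label{sect:conic}

In this section $K$ and $S$ are never enlarged, and $v$ denotes a place
in $S$.

\subsection{Pell's equation}

Dirichlet's unit theorem states that $\cO_S^*$ is finitely generated of
rank $|S|-1$ (see \cite{Lang}, Ch.~V, \S 1).

\begin{prop}\label{prop:pell}
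Let $d\in\cO_S$ be a square in $K_v$ but not in $K$, and let $N\ge1$ be
an integer. Then $x^2-dy^2=1$ has infinitely many solutions in $\cO_S$
with $(x,y)\equiv(1,0)\pmod N$.
\end{prop}

{\em Proof.}
Let $S'$ be the set of places of $K(\sqrt d)$ above $S$. Since $v$
splits, $|S'|>|S|$. Hence the kernel of the norm
$\cO_{S'}^*\ra\cO_S^*$ is infinite. The ring $\cO_{S'}/(2Nd)$ is finite,
so this kernel contains infinitely many $\epsilon\equiv1\pmod{2Nd}$.
Write $\epsilon=x+y\sqrt d=1+2Nd\alpha$ with $x,y\in K$ and
$\alpha\in\cO_{S'}$. Then $x^2-dy^2=1$, and
$$x-1=Nd(\alpha+\bar\alpha),\qquad y=N\sqrt d\,(\alpha-\bar\alpha)$$
lie in $K\cap N\cO_{S'}=N\cO_S$.
\hfill $\square$

\subsection{$v$-adic squares}

\begin{prop}\label{prop:values}
Let $\Delta\in\cO_K[t]$ have degree $n\ge0$, leading coefficient $a$,
and no multiple roots. Assume that $\Delta$ is not a square in $K(t)$
and that $a^{n+1}$ is a square in $K_v$. Then for infinitely many
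$\tau\in\cO_S$ the value $\Delta(\tau)$ is a square in $K_v$ but not in
$K$.
\end{prop}

{\em Proof.}
If $n=0$, every $\tau$ will do. Let $n>0$. We first find a prime
$\fp\notin S$ and an element $b\in\cO_K$ with $\ord_\fp\Delta(b)=1$.

The values on $\bZ$ of the nonconstant polynomial
$f=\mathrm{N}_{K/\bQ}\Delta\in\bZ[t]$ have infinitely many prime
divisors. This is clear if $f(0)=0$. Otherwise $f(k!f(0))/f(0)$ is an
integer congruent to $1$ modulo $k!$, so for large $k$ it has a prime
factor exceeding $k$. We can therefore choose $b\in\bZ$ and a prime
$\fp\notin S$ which divides $\Delta(b)$ but not the resultant of
$\Delta$ and $\Delta'$. Then $\fp\nmid\Delta'(b)$. For
$\pi\in\fp\setminus\fp^2$ we have
$$\Delta(b+\pi)\equiv\Delta(b)+\pi\Delta'(b)\pmod{\fp^2}.$$
Replacing $b$ by $b+\pi$ if necessary, we get $\ord_\fp\Delta(b)=1$.

Now put
$$\tau=b+am^2,\qquad m\in\fp\cO_S .$$
Since $\tau\equiv b\pmod{\fp^2}$, we have $\ord_\fp\Delta(\tau)=1$, so
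$\Delta(\tau)$ is not a square in $K$. On the other hand,
$$\frac{\Delta(\tau)}{a^{n+1}m^{2n}}\longrightarrow 1
\quad\text{in $K_v$ as }|m|_v\ra\infty .$$
The denominator is a square in $K_v$, and so is every element close to
$1$. Thus $\Delta(\tau)$ is a square in $K_v$ once $|m|_v$ is large.

Finally, $|m|_v$ is unbounded on $\fp\cO_S$, because $\cO_S$ contains an
element $u$ with $|u|_v>1$. Take $u=2$ if $v$ is infinite, and otherwise
let $u^{-1}$ generate a power of the prime ideal of $v$.
\hfill $\square$

\subsection{The density theorem}

{\bf Geometric assumptions:}
The scheme $\cX$ is flat and projective over $\cO_S$, and $\cD$ is a
reduced effective Cartier divisor on it, possibly with fibral
components. The generic fiber $X$ is a surface with a flat morphism
$\phi:X\ra B$ to a smooth irreducible curve. The generic fiber of $\phi$
is a smooth, geometrically irreducible curve of genus zero, on which $D$
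cuts out a reduced divisor of degree two. There is a curve
$L\simeq\bP^1_K$ in $X$, finite over $B$, which meets $D$ in exactly one
point $q\in L(K)$. Let $C'$ be the normalization of the union of those
components of $D\times_BL$ which dominate $L$. The double cover
$C'\ra L$ has no rational section over $K$.

\

\noindent{\bf Arithmetic assumptions:}
Some point of $L(K)$ is integral on $(\cX,\cD)$, and for some $v\in S$
the fiber of $C'\ra L$ over $q$ has a $K_v$-point.

\

These are the assumptions of \cite{HT}, \S 6.4, except that we need
neither a model of $\phi$ over $\cO_S$ nor the smoothness of $D$ at $q$.

\begin{theo}\label{theo:conic}
If these assumptions hold, then the integral points of $(\cX,\cD)$ are
Zariski dense.
\end{theo}

{\em Proof.}
Choose an isomorphism $\sigma:\bA^1\ra L\setminus\{q\}$ with $\sigma(0)$
integral. By Proposition~\ref{prop:cong}, after rescaling the coordinate
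$t$ on $\bA^1$ we may assume that $\sigma(\tau)$ is integral for every
$\tau\in\cO_S$.

Let $Y$ be the fiber of $\phi$ through the generic point $\sigma(t)$. It
is a curve of genus zero over $K(t)$, and $\sigma(t)$ is a rational
point of $Y\setminus D$. Choose a coordinate $s$ on $Y\simeq\bP^1$ with
$s=\infty$ at this point. After translating and scaling $s$, the divisor
cut out by $D$ is
$$s^2=\Delta(t),$$
where $\Delta=at^n+\cdots\in\cO_K[t]$ is nonzero and has no multiple
roots.

The curve $C'$ is the smooth projective model of this equation. It has
no rational section, so $\Delta$ is not a square in $K(t)$. If $n$ is
even, the fiber of $C'$ over $q$ is given by $w^2=a$, where
$w=s/t^{n/2}$, so $a$ is a square in $K_v$. Hence $a^{n+1}$ is a square
in $K_v$ for either parity of $n$. By Proposition~\ref{prop:values}
there is an infinite set $T\subset\cO_S$ on which the values of $\Delta$
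are squares in $K_v$ but not in $K$.

The formulas
$$x=\frac{s^2+\Delta}{s^2-\Delta},\qquad y=\frac{2s}{s^2-\Delta}$$
identify $Y\setminus D$ with the affine conic $x^2-\Delta y^2=1$, and
$\sigma(t)$ with $(1,0)$. After removing finitely many elements from
$T$, we may specialize this identification at each $\tau\in T$. We
obtain isomorphisms over $K$
$$g_\tau:\{x^2-\Delta(\tau)y^2=1\}\longrightarrow
\phi^{-1}(\phi(\sigma(\tau)))\setminus D,$$
and $g_\tau(1,0)=\sigma(\tau)$ is integral. By
Propositions~\ref{prop:cong} and \ref{prop:pell}, the image of $g_\tau$
contains infinitely many integral points.

As $L\ra B$ is finite, infinitely many fibers of $\phi$ contain
infinitely many integral points. The surface $X$ is irreducible, being
flat over $B$ with irreducible generic fiber. Hence no proper closed
subset of $X$ contains all these points.
\hfill $\square$

\begin{rem}
Some form of Proposition~\ref{prop:pell} must enter any proof of the
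theorem. Indeed, let $X\setminus D$ be the product of $\bA^1$ with the
conic $x^2-dy^2=1$, and let $L$ be the section $(x,y)=(1,0)$. The
theorem then asserts that Pell's equation has infinitely many solutions.

The criteria for cubic surfaces and for $\bP^1\times\bP^1$ over a fixed
ring $\cO_S$ in \cite{HT}, \S\S 6.5--6.6, are obtained there by checking
the assumptions above. Those verifications apply unchanged.
\end{rem}

\section{Potential density for Del Pezzo surfaces}
\label{sect:dp}

This section uses none of the preceding propositions.

\subsection{Plane cubics}

\begin{prop}\label{prop:cubic}
Let $c,\zeta\in\cO_S$ with $\zeta^2-\zeta+1=0$, and put
$$F=yz(y+z+cx)-x^3 .$$
Then the solutions of $F=1$ in $\cO_S^3$ have Zariski dense image in
$\bP^2$. In particular, integral points on the complement of $F=0$ in
$\bP^2_{\cO_S}$ are Zariski dense.
\end{prop}

{\em Proof.}
Substituting $y=t(x+1)$ gives $1-F=(x+1)G$, where
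$$G=x^2-x+1-tz\bigl(z+(t+c)x+t\bigr).$$
As a quadratic in $z$, the polynomial $G$ has roots with sum
$-(t+c)x-t$. As a quadratic in $x$, it has roots with sum $1+t(t+c)z$.
Start from the solution $(x_0,z_0)=(\zeta,0)$ of $G=0$, and pass to the
other root in $z$ and in $x$ alternately:
\begin{align*}
z_{n+1}&=-(t+c)x_n-t-z_n,\\
x_{n+1}&=1+t(t+c)z_{n+1}-x_n .
\end{align*}
With $y_n=t(x_n+1)$, we obtain polynomials $x_n,y_n,z_n\in\cO_S[t]$
satisfying
$$F(x_n,y_n,z_n)=1 .$$
Since $\zeta\ne-1$, the polynomial $z_1=-(\zeta+1)t-c\zeta$ has degree
one. By induction, $\deg z_n=3n-2$ and $\deg x_n=3n$ for all $n\ge1$.

For $n\geq 1$ let $\Gamma_n\subset\{F=1\}$ be the curve parametrized by
$(x_n,y_n,z_n)$. The values $t\in\bZ$ give infinitely many points of
$\Gamma_n$ with coordinates in $\cO_S$. The parametrization is
birational, because $t=y/(x+1)$. Thus the function $x$ has degree $3n$
on $\Gamma_n$, and the curves $\Gamma_n$ are distinct. The projection
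$\{F=1\}\ra\bP^2$ is at most three-to-one, so they map to infinitely
many plane curves. Each of these lies in the closure of the image of our
solutions, which is therefore all of $\bP^2$.
\hfill $\square$

\subsection{Smooth anticanonical boundaries}

We use two classical facts over $\overline K$. A smooth plane cubic has
nine flexes. A smooth Del Pezzo surface is either $\bP^1\times\bP^1$ or
the blowup of $\bP^2$ in at most eight distinct points
(\cite{Manin}, Theorem 24.4).

The following theorem is stated for degree at least three in the arXiv
text of \cite{HT}, and is quoted from their work in all degrees in
\cite{Coccia1}.

\begin{theo}\label{theo:dp}
If $D$ is a smooth anticanonical divisor on a smooth Del Pezzo surface
$X$, of any degree, then $(X,D)$ has potentially dense integral points.
\end{theo}

{\em Proof.}
We may work over $\overline K$.

Suppose first that $X=\bP^2$. Take two flexes of $D$. A flex tangent
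meets $D$ only at its flex, so the two tangents and the line joining the
flexes are not concurrent. Call these lines $y=0$, $z=0$ and $x=0$,
respectively. The equation of $D$ restricts to a nonzero multiple of
$x^3$ on each tangent, so it has the form
$$\alpha x^3+yz(\beta x+\gamma y+\delta z)=0,\qquad\alpha\neq0 .$$
Smoothness at the two flexes gives $\gamma\delta\ne0$. Scaling the
coordinates, we arrange that $\alpha=-1$ and $\gamma=\delta=1$.
Proposition~\ref{prop:cubic} now applies, after enlarging $K$ and $S$.

Next suppose that $\rho:X\ra\bP^2$ is a blowup in distinct points. The
divisor $D$ is smooth and ample, hence irreducible, and it has genus one
by adjunction. Its image $\rho(D)$ is a cubic of geometric genus one,
hence smooth. Each exceptional curve $E$ satisfies $D\cdot E=1$, so all
the centers lie on $\rho(D)$. Therefore $\rho^{-1}$ embeds
$\bP^2\setminus\rho(D)$ as an open subset of $X\setminus D$, and we
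conclude by the first case.

Finally, let $X=\bP^1\times\bP^1$, so that $D\in|2H|$ with $H$ of type
$(1,1)$. Let $\pi:Y\ra X$ be the double cover branched along $D$. It is
smooth, its ramification curve $R\simeq D$ lies in $|\pi^*H|$, and
$$K_Y=\pi^*(K_X+H)=-\pi^*H .$$
Thus $Y$ is a Del Pezzo surface of degree four with smooth anticanonical
divisor $R$. The second case applies to $(Y,R)$, and $Y\setminus R$
dominates $X\setminus D$.
\hfill $\square$

\subsection{Appendix: the geometry of the recursion}

The following remarks are not needed for the proofs. Assume that $F=0$ is
smooth. The planes $y=t(x+1)$ contain the line $y=x+1=0$ of the surface
$F=1$, and $G=0$ is the residual conic. The starting solution is the
line $z=x-\zeta=0$, a section of this conic bundle. The points at
infinity of the conics form the double cover
$$s^2=\Delta(t)=t^2(t+c)^2+4t,$$
which is a model of the cubic $F=0$. Its two points over $t=\infty$ are
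the flexes $(0:1:0)$ and $(0:1:-1)$. Their difference has order three,
so there is a nonconstant function with no other zeros or poles.
Explicitly,
$$\bigl(t(t+c)^2+2\bigr)^2-(t+c)^2\Delta(t)=4 .$$
The linear part of the step $(x_n,z_n)\mapsto(x_{n+1},z_{n+1})$ has
determinant $1$ and trace $-t(t+c)^2-2$. Its eigenvalues are therefore
the units
$$-\tfrac12\Bigl(t(t+c)^2+2\pm(t+c)\sqrt{\Delta(t)}\Bigr).$$
In Section~\ref{sect:conic}, Dirichlet's theorem supplies a unit on each
fiber separately. Here one unit serves the whole family. The appendix of
\cite{HT} points to a similar identity, after a base change, in
connection with Lehmer's solutions of $x^3+y^3+z^3=1$. The computation
above shows that such an identity exists for every smooth plane cubic.

\begin{thebibliography}{9}

\bibitem{Beukers1}
F. Beukers, {\em Ternary form equations},
J. Number Theory {\bf 54} (1995), 113--133.

\bibitem{Beukers2}
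F. Beukers, {\em Integral points on cubic surfaces},
in: Number theory (Ottawa, 1996), CRM Proc. Lecture Notes {\bf 19},
Amer. Math. Soc., 1999, 25--33.

\bibitem{Coccia1}
S. Coccia, {\em The Hilbert Property for integral points of affine
smooth cubic surfaces}, arXiv:1807.03349.

\bibitem{Coccia2}
S. Coccia, {\em An Hilbert Irreducibility Theorem for integral points of
del Pezzo surfaces}, arXiv:2303.00099.

\bibitem{Corvaja}
P. Corvaja, {\em Integral points on algebraic varieties: an introduction
to Diophantine geometry}, Hindustan Book Agency, 2016.

\bibitem{HT}
B. Hassett and Yu. Tschinkel, {\em Density of integral points on
algebraic varieties}, in: Rational points on algebraic varieties,
Progr. Math. {\bf 199}, Birkh\"auser, 2001, 169--197.
Numbering follows arXiv:math/0003062.

\bibitem{Lang}
S. Lang, {\em Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem{Lehmer}
D. H. Lehmer, {\em On the Diophantine equation $x^3+y^3+z^3=1$},
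J. London Math. Soc. {\bf 31} (1956), 275--280.

\bibitem{Manin}
Yu. I. Manin, {\em Cubic forms: algebra, geometry, arithmetic},
2nd ed., North-Holland, 1986.

\end{thebibliography}

\end{document}
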